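\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry,hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\PSL}{\operatorname{PSL}_2(\CC)}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem*{thmA}{Theorem~\ref{Thm:convergence}}
\newtheorem*{thmB}{Theorem~\ref{Thm:proper}}
\newtheorem*{thmC}{Theorem~\ref{Thm:kleinian}}
\newtheorem*{thmD}{Theorem~\ref{Thm:example}}
\theoremstyle{definition}
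\newtheorem{defn}[equation]{Definition}
\newtheorem{ques}[equation]{Question}

\title[Veering pairs and locally Kleinian groups]{Groups acting on veering pairs are locally Kleinian but need not be Kleinian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baik, Jung and Kim proved that a group acting cofinitely on a veering pair of circle laminations is a hyperbolic 3-orbifold group, and conjectured that cofiniteness is unnecessary. We prove their conjecture for all finitely generated groups, and we show that it fails in general, even virtually. We also prove that the full automorphism group of every veering pair acts on the 2-sphere as a convergence group, which answers one of their questions. The positive results do not require the gaps of the two laminations to interleave.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and Motivation}
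Many hyperbolic 3-manifold groups act on a circle and preserve a pair of laminations \cite{CD,Fenley}. It is natural to ask how much of the 3-dimensional geometry is forced by the laminations alone.

Baik, Jung and Kim \cite{BJK} introduced \emph{veering pairs} for this purpose. They proved that every subgroup $G$ of the automorphism group $\Aut(\sV)$ of a veering pair is the fundamental group of an irreducible 3-orbifold. When the action is \emph{cofinite}, which makes that orbifold compact up to cusps, they showed that $G$ is a hyperbolic 3-orbifold group. They conjectured that this conclusion holds without cofiniteness, and they asked whether $\Aut(\sV)$ always acts as a convergence group on the sphere obtained by collapsing the laminations \cite[Sections 1 and 19]{BJK}.

Manifolds and flows have since been reconstructed from more general actions on circles and bifoliated planes \cite{BWZ,BFM,MT}. In particular, Barthelm\'e, Fenley and Mann \cite{BFM} gave another proof that orientation preserving automorphism groups of loom spaces are 3-manifold groups, with every $\ZZ^2$ subgroup fixing a cusp. The convergence property was proved by Fenley \cite{Fenley} for pseudo-Anosov flows without perfect fits on closed hyperbolic manifolds, and by Manning, Schleimer and Segerman \cite{MSS} for finite veering triangulations; see also \cite{CL}. Alonso, Baik and Samperton \cite{ABS} proved it for pairs without crowns, assuming that every nontrivial element of the group is hyperbolic. Each of these convergence theorems assumes compactness or restricts the elements. A proof of Cannon's conjecture has recently been announced \cite{OAI}. It concerns word hyperbolic groups with sphere boundary, and we do not use it.

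\subsection{Main Results}
We call a group \emph{Kleinian} if it is isomorphic to a discrete subgroup of $\PSL$. We show that every finitely generated subgroup of $\Aut(\sV)$ is Kleinian, and that $\Aut(\sV)$ itself need not be.

\subsubsection{Actions on the Sphere and on $\RR^3$}
The positive results hold for \emph{pseudo-fibered pairs without perfect fits} (Definition~\ref{Def:pair}). This class contains all veering pairs and all pseudo-fibered pairs without crowns. Collapsing the leaves of such a pair $\sC$ turns the circle into a 2-sphere $S^2_\sC$.

\begin{thmA}
Let $\sC$ be a pseudo-fibered pair without perfect fits. Then $\Aut(\sC)$ acts on $S^2_\sC$ as a discrete convergence group.
\end{thmA}

From this action we build a 3-orbifold directly, without triangulations.

\begin{thmB}
Let $\sC$ be a pseudo-fibered pair without perfect fits. Then every subgroup of $\Aut(\sC)$ is the fundamental group of an orientable 3-orbifold with universal cover $\RR^3$.
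\end{thmB}

\begin{thmC}
Let $\sC$ be a pseudo-fibered pair without perfect fits. Then every finitely generated subgroup of $\Aut(\sC)$ is Kleinian.
\end{thmC}

Groups acting cofinitely are finitely generated, so this contains the hyperbolization theorem of \cite{BJK}.

\subsubsection{The Failure of Hyperbolization}
Finite generation cannot be dropped.

\begin{thmD}
There are a veering pair $\sV$ and a torsion-free group $B\le\Aut(\sV)$ such that no finite index subgroup of $B$ is isomorphic to a discrete subgroup of $\Isom(\HH^3)$. In particular, $\Aut(\sV)$ is not virtually a hyperbolic 3-orbifold group.
\end{thmD}

The group is explicit. Put $g_n=3+\lfloor\log(n+1)\rfloor$ for $n\ge0$, and let
\begin{equation}\label{Eq:book}
B_q=\Bigl\langle\,\delta,\ a_{n,j},\ b_{n,j}\ (n\ge0,\ 1\le j\le g_n)\ \Bigm|\ \delta^q=\prod_{j=1}^{g_n}[a_{n,j},b_{n,j}]\text{ for all }n\,\Bigr\rangle .
\end{equation}
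This is the group of a book with infinitely many pages, the $n$-th page having genus $g_n$. We take $B$ to be the free product of the $B_q$ over all odd primes $q$. In a Kleinian group, the number of pages of genus at most $g$ can grow only polynomially in $g$. To build a veering pair, it is enough that the genus tends to infinity, however slowly. Cremaschi \cite{Cre1,Cre2} found earlier examples of locally hyperbolic 3-manifolds that are not hyperbolic, using infinitely many surfaces of bounded genus along one annulus. The main work here is to produce invariant laminations.

\subsection{Organization}
Part~\ref{Part:positive} contains the positive results. Section~\ref{Sec:pairs} recalls what we need from \cite{BJK}, and Sections~\ref{Sec:sphere}, \ref{Sec:flow} and \ref{Sec:kleinian} prove the first three theorems. Part~\ref{Part:negative} is independent of Part~\ref{Part:positive}, apart from the definitions. Section~\ref{Sec:tight} produces veering pairs from bifoliated surfaces, Sections~\ref{Sec:blocks} and \ref{Sec:chain} construct a surface on which $B_q$ acts, and Section~\ref{Sec:obstruction} proves Theorem~\ref{Thm:example}.

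\part{From Pseudo-Fibered Pairs to Kleinian Groups}\label{Part:positive}

In this part we pass from the circle to the sphere, then to $\RR^3$, and finally to $\HH^3$. Only the last step uses finite generation.

\section{Pseudo-Fibered Pairs without Perfect Fits}\label{Sec:pairs}

We draw a circle lamination as a nonempty closed family of non-crossing chords of the closed disk $\DD$. A \emph{gap} is the closure of a complementary region; this is a non-leaf gap in the language of \cite{BJK}. A \emph{crown} is a gap whose vertices are a bi-infinite sequence of \emph{tips}, consecutive ones joined by leaves, together with their single limit point, the \emph{pivot}.

\begin{defn}\label{Def:pair}
A pair $\sC=\{\sL_1,\sL_2\}$ of laminations is \emph{pseudo-fibered} if every gap is an ideal polygon or a crown, distinct gaps of one lamination have no common vertex, and no leaf of $\sL_1$ shares an endpoint with a leaf of $\sL_2$. It is a \emph{veering pair} if moreover each gap \emph{interleaves} with a gap of the other lamination, meaning that their non-pivot vertices alternate. A pseudo-fibered pair has \emph{no perfect fits} if no pivot of one lamination is an endpoint of a leaf of the other. The group $\Aut(\sC)$ consists of the orientation preserving homeomorphisms of $S^1$ that preserve each $\sL_i$.
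\end{defn}

We use three facts about pseudo-fibered pairs. The first is in \cite[Sections 4 and 5]{BJK} and the others are in \cite[Section 15]{BJK}.
\begin{enumerate}
\item[(F1)] For each $i$, the circle is partitioned into \emph{$i$-classes} of three kinds: vertex sets of gaps of $\sL_i$, endpoint pairs of leaves that bound no gap, and single \emph{$i$-rainbow points}. An $i$-rainbow point has arbitrarily small neighborhoods cut off by leaves of $\sL_i$. A pivot of $\sL_i$ is not an endpoint of a leaf of $\sL_i$.
\item[(F2)] If a nontrivial element of $\Aut(\sC)$ has more than two fixed points, then its fixed set is the union of a $1$-class and a $2$-class which interleave.
\item[(F3)] A subgroup of $\Aut(\sC)$ with an infinite cyclic normal subgroup is $\ZZ$, $\ZZ\times\ZZ_n$, $\ZZ^2$ or infinite dihedral. A $\ZZ^2$ subgroup preserves a unique pair of interleaving crowns, and contains an element whose only fixed point is their pivot. The stabilizer of a crown is trivial, $\ZZ$ or $\ZZ^2$.
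\end{enumerate}
Interleaving crowns have the same pivot, so veering pairs have no perfect fits. Finite subgroups of $\Aut(\sC)$ are cyclic. We call these and the groups listed in (F3) \emph{elementary}; all of them are Kleinian. An infinite virtually polycyclic subgroup has a normal subgroup $\ZZ^r$ with $r\ge1$, so it is elementary by (F3).

For the rest of Part~\ref{Part:positive}, $\sC$ is a pseudo-fibered pair without perfect fits.

\begin{lem}\label{Lem:rigid}
An element of $\Aut(\sC)$ that preserves each of two distinct gaps of $\sL_i$ is trivial.
\end{lem}
\begin{proof}
It fixes the endpoints of the side of each gap that faces the other gap. These are four endpoints of leaves of $\sL_i$, and they do not lie in one $i$-class. Now apply (F2).
\end{proof}

Write $x\sim_i y$ if $x$ and $y$ lie in the same $i$-class. The convex hulls of the $i$-classes partition $\DD$. A Hausdorff limit of distinct hulls has empty interior, so it is a point or a limit of leaves. Hence this partition is upper semicontinuous and $\sim_i$ is closed. A $1$-class and a $2$-class, both with more than one point, can meet only if they are crowns with a common pivot. So the equivalence relation $\sim$ generated by $\sim_1$ and $\sim_2$ is closed as well.

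Following \cite[Sections 6 and 19]{BJK}, we apply Moore's theorem twice. First draw the hulls of the $1$-classes and of the $2$-classes in opposite hemispheres. Each $\sim$-class gives a point, an arc, a disk or a wedge of two disks. Hence $S^2_\sC=S^1/{\sim}$ is a 2-sphere. We write $\pi\colon S^1\to S^2_\sC$ for the projection.

Next, let $\overline P\subset (S^1/{\sim_1})\times(S^1/{\sim_2})$ be the set of pairs $(\xi_1,\xi_2)$ whose hulls meet. It is the quotient of $\DD$ obtained by collapsing the intersections of hulls. These are convex and meet $S^1$ in at most one point. Doubling $\DD$ and using the theorems of Moore and Schoenflies, we see that $\overline P$ is a closed disk with boundary $S^1$. Let $P$ be its interior. The group $\Aut(\sC)$ acts on $\overline P$, and the maps
\[
e^\pm\colon\overline P\to S^2_\sC,\qquad e^-(\xi_1,\xi_2)=\pi(\xi_1),\quad e^+(\xi_1,\xi_2)=\pi(\xi_2),
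\]
are continuous and equivariant. They agree exactly on $\partial\overline P$.

\section{Group Actions on the Sphere}\label{Sec:sphere}

A sequence of homeomorphisms of a compact metric space \emph{collapses from $a$ to $b$} if it converges to the constant $b$, locally uniformly away from the point $a$. A group acts as a \emph{discrete convergence group} if every sequence of distinct elements has a collapsing subsequence.

\begin{lem}\label{Lem:median}
Three distinct $i$-rainbow points lie in three different complementary intervals of the vertex set of a unique gap of $\sL_i$, which we call their \emph{median}.
\end{lem}
\begin{proof}
Call the points $x,y,z$. Consider the open intervals cut off by leaves that contain $x$ but neither $y$ nor $z$. They are nested, and their union is cut off by a leaf, whose endpoints differ from $y$ and $z$. By maximality this leaf is not approached from the other side, so it is a side of a gap. By maximality again, $y$ and $z$ lie in different complementary intervals of this gap. Any other gap lies over a single complementary interval of this one, so it does not separate all three points.
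\end{proof}

\begin{thm}\label{Thm:convergence}
The group $\Aut(\sC)$ acts on $S^2_\sC$ as a discrete convergence group.
\end{thm}
\begin{proof}
Let $(f_n)$ be a sequence of distinct elements. We study a limit of their graphs. Choose lifts $\tilde f_n$ to $\RR$ with $\tilde f_n(0)\in[0,1)$. Let $u_n$ be the inverse of $x\mapsto(x+\tilde f_n(x))/2$, and put $v_n=\tilde f_n\circ u_n$. Both maps are increasing and $u_n(t)+v_n(t)=2t$. After passing to a subsequence they converge uniformly. The limits induce continuous monotone degree one maps $u,v\colon S^1\to S^1$, which are not both constant on any interval. Since $f_n(x)=v_n(u_n^{-1}(x))$ and $\sim_i$ is closed,
\begin{equation}\label{Eq:limit}
x\sim_i y\quad\Longrightarrow\quad v(s)\sim_i v(t)\ \text{ for some }s\in u^{-1}(x),\ t\in u^{-1}(y).
\end{equation}
The same holds with $u$ and $v$ exchanged.

Call $t$ \emph{generic} if the fibers of $u$ and $v$ through $t$ both equal $\{t\}$. In that case $f_n(u(t))\to v(t)$. We claim that there are only countably many generic points. Suppose not. There are countably many pivots, and every other point is a rainbow point of at least one lamination. So, after renumbering, there is an uncountable set $T$ of generic points such that $u(T)$ consists of $1$-rainbow points. The points of $v(T)$ are $1$-rainbow points too, by \eqref{Eq:limit} with $u$ and $v$ exchanged.

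Take three points $t_1,t_2,t_3\in T$. Lying in different complementary intervals of a given gap is an open condition. So for all large $n$, the map $f_n$ sends the median of the $u(t_j)$ to the median of the $v(t_j)$. The former gap has countably many complementary intervals, so one of them contains three points of $u(T)$. These points have a different median, whose image under $f_n$ is also eventually constant. By Lemma~\ref{Lem:rigid}, $f_m^{-1}f_n=1$ for large $m$ and $n$. This contradiction proves the claim.

Every $x\in S^1$ is a rainbow point or a pivot of some $\sL_i$. In both cases there are pairs $x_j\sim_i y_j$ converging to $x$ from opposite sides. By \eqref{Eq:limit}, the map $\pi\circ v$ takes the same value at the two ends of the fiber $u^{-1}(x)$. Call this value $F(x)$. The map $F\colon S^1\to S^2_\sC$ is continuous from both sides. Its image is countable, since there are only countably many generic points and countably many nondegenerate fibers of $u$ and $v$. So $F$ is a constant $b$. In other words, $\pi(v(t))=b$ unless $t$ is interior to a fiber of $u$. Symmetrically, there is a point $a$ such that $\pi(u(t))=a$ unless $t$ is interior to a fiber of $v$. Hence every $t$ satisfies $\pi(u(t))=a$ or $\pi(v(t))=b$.

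Finally, let $x_n\to x$ with $\pi(x)\ne a$. Every limit point of $f_n(x_n)$ has the form $v(t)$ with $u(t)=x$. Thus $\pi(f_n(x_n))\to b$, and $(f_n)$ collapses from $a$ to $b$.
\end{proof}

\section{Group Actions on $\RR^3$}\label{Sec:flow}

We first construct a flow space for an arbitrary convergence group. The construction is modeled on Bowditch's systems of annuli \cite{Bow}. Flow spaces for convergence groups that come with suitable cocycles appear in \cite{BCZZ}.

Let $G$ be a discrete convergence group on a sphere $Z$, and let $Z^{(2)}$ be the space of pairs $p=(p^-,p^+)$ of distinct points. Suppose that $(f_n)$ collapses from $a$ to $b$, and that $p_n\to p$ and $f_np_n\to q$ in $Z^{(2)}$. Since $q^-\ne q^+$,
\begin{equation}\label{Eq:two}
(a,b)=(p^-,q^+)\qquad\text{or}\qquad(a,b)=(p^+,q^-).
\end{equation}

\begin{prop}\label{Prop:cocycle}
There is a continuous cocycle $\kappa\colon G\times Z^{(2)}\to\RR$ such that, for all sequences as above, $\kappa(f_n,p_n)\to+\infty$ in the first case of \eqref{Eq:two} and $\kappa(f_n,p_n)\to-\infty$ in the second.
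\end{prop}
\begin{proof}
Consider the following sets of triples $(p,z,w)\in Z^{(2)}\times Z\times Z$:
\begin{gather*}
E=\{z\ne p^+,\ w\ne p^-\},\qquad E'=\{z\ne p^-,\ w\ne p^+\},\\
D=\{(p,p^+,z),\ (p,z,p^-): z\ne p^\pm\}.
\end{gather*}
If $C\subset E$ and $C'\subset E'$ are compact, then $gC$ meets $C'$ for only finitely many $g$. Otherwise, by \eqref{Eq:two}, $C'$ would contain a limit $(q,z',w')$ with $w'=q^+$ or $z'=q^-$. In particular, $GC\cap E'$ is closed in $E'$.

A \emph{cut} is a function $\phi(p)\psi(z)(1-\psi(w))$ with the following properties. The function $\phi\ge0$ is continuous and compactly supported. The function $\psi\colon Z\to[0,1]$ is continuous, and it equals $0$ near $p^-$ and $1$ near $p^+$ for every $p\in\supp\phi$. A cut has compact support in $E'$.

Exhaust $E$ and $D$ by compact sets $C_j$ and $D_j$, with $C_0=D_0=\emptyset$, so that the projection of $D_j$ to $Z^{(2)}$ contains that of $C_j$. We construct finite sets of cuts $\emptyset=\cA_0\subset\cA_1\subset\cdots$. Writing $m_j=\sum_{c\in\cA_j}\sum_{g\in G}c\circ g$, we require that $m_j>j$ on $D_j$, and that the cuts in $\cA_{j+1}\setminus\cA_j$ vanish on $GC_j$. The function $m_j$ is lower semicontinuous and $D_{j+1}$ is compact. So it suffices to find, for each $d\in D_{j+1}$ with $m_j(d)<\infty$, a cut that vanishes on $GC_j$ and exceeds $j+1$ at $d$. By symmetry, let $d=(p,p^+,z)$.

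We claim that $\{p\}\times V\times Z$ misses $GC_j$ for some neighborhood $V$ of $p^+$. Otherwise there are points $f_n(p,z_n,w_n)\in C_j$ with $z_n\to p^+$, converging to some $(q,z',w')$. Since $z'\ne q^+$, no subsequence of $(f_n)$ is constant, and a collapsing subsequence falls into the second case of \eqref{Eq:two}. Along it, $f_nd\to(q,q^+,q^-)$. Since $q$ lies in the projection of $D_j$, some translate of a cut in $\cA_j$ is positive at $(q,q^+,q^-)$. Hence $m_j(d)=\infty$, a contradiction.

Now choose $\psi$ equal to $1$ near $p^+$ and supported in $V\setminus\{p^-,z\}$. The compact subset $\{p\}\times\supp\psi\times\supp(1-\psi)$ of $E'$ misses $GC_j$. So any $\phi$ with $\phi(p)>j+1$ and sufficiently small support gives the required cut.

Let $m=\lim m_j$. This function is invariant and lower semicontinuous. It is infinite on $D$, and it is a locally finite sum on $E$. For $z,w\ne p^\pm$, put
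\[
\beta(p;z,w)=m(p,w,z)-m(p,z,w)=\sum\phi(gp)\bigl(\psi(gw)-\psi(gz)\bigr),
\]
where the sum runs over all chosen cuts and all $g\in G$. Then $\beta$ is continuous and invariant, and $\beta(p;z,w)+\beta(p;w,w')=\beta(p;z,w')$. If $q_n\to q$, $z\ne q^\pm$ and $w_n\to q^\pm$, then $\beta(q_n;z,w_n)\to\pm\infty$, because one of the two triples converges in $D$ and the other in $E$.

Fix distinct points $z_1,z_2,z_3\in Z$, and a partition of unity $(\chi_i)$ on $Z^{(2)}$ subordinate to the open sets $\{p: p^\pm\ne z_i\}$. Define
\[
\kappa(g,p)=\sum_{i,j}\chi_i(gp)\,\chi_j(p)\,\beta(gp;z_i,gz_j).
\]
The cocycle identity follows from the additivity and invariance of $\beta$. The limits follow because $f_nz_j\to b$ whenever $z_j\ne p^\pm$.
\end{proof}

\begin{thm}\label{Thm:proper}
Every subgroup $G$ of $\Aut(\sC)$ is the fundamental group of an orientable 3-orbifold with universal cover $\RR^3$.
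\end{thm}
\begin{proof}
Apply Proposition~\ref{Prop:cocycle} to $\Aut(\sC)$, and pull $\kappa$ back to $P$ by $(e^-,e^+)$. The formula $g(p,t)=(gp,t+\kappa(g,p))$ defines an orientation preserving, properly discontinuous action on $M=P\times\RR\cong\RR^3$. A finite subgroup $F$ acts on $\overline P$ as a group of rotations up to conjugacy, by Ker\'ekj\'art\'o's theorem. It also preserves the function $t+|F|^{-1}\sum_{f\in F}\kappa(f,p)$. So it acts on $M$ as a group of rotations about a line, and $M/G$ is an orbifold.
\end{proof}

\section{Finitely Generated Groups}\label{Sec:kleinian}

Fix $G\le\Aut(\sC)$ and let $O=M/G$. Its underlying space is a 3-manifold and its singular locus is a locally flat 1-manifold, so we may work in the PL category. We use standard orbifold topology from \cite{BMP}, including the loop theorem and the fact that an orbifold covered by $\RR^3$ is irreducible. A closed Euclidean 2-orbifold is called \emph{toric}. A compact 3-orbifold is \emph{atoroidal} if every incompressible toric suborbifold is boundary parallel. We use geometrization in the following form \cite{BLP,BMP,MorganTian}.
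\begin{enumerate}
\item[(G)] Let $N$ be a compact connected orientable irreducible atoroidal 3-orbifold. Then the interior of $N$ has a complete hyperbolic structure, or $\pi_1N$ is virtually polycyclic, or $\pi_1N$ has an infinite cyclic normal subgroup.
\end{enumerate}

\subsection{Tori}
The next lemma says that the tori in $O$ behave like cusps.

\begin{lem}\label{Lem:tori}
Let $T\subset O$ be a finite disjoint union of $\pi_1$-injective toric suborbifolds. Then each component is a torus. Moreover, $G\cong\ZZ^2$ or $G$ fixes a vertex of the tree dual to the preimage of $T$ in $M$.
\end{lem}
\begin{proof}
Let $\Pi$ be a component of the preimage. It is a properly embedded plane, and its stabilizer $H$ is $\ZZ^2$ by (F3). Let $\xi_1,\xi_2$ be the crowns preserved by $H$, and let $c=c(\Pi)$ be their common image in $S^2_\sC$. By (F3), $c$ is the only fixed point of $H$. If a sequence in $H$ collapses from $a$ to $b$, then the abelian group $H$ fixes $a$ and $b$, so $a=b=c$.

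Suppose that $(q_n,t_n)\in\Pi$ leaves every compact set and that $q_n\to q\in\overline P$. Since $\Pi/H$ is compact, $c$ is one of $e^\pm(q)$. If $q\in P$, Proposition~\ref{Prop:cocycle} shows further that $t_n\to+\infty$ when $c=e^+(q)$, and $t_n\to-\infty$ when $c=e^-(q)$. Consequently, if $q\in\overline P$ and $e^+(q)\ne c$, then all points $(p,t)$ with $p$ near $q$ and $t$ large lie on one side $s^+(q)$ of $\Pi$. Define $s^-(q)$ similarly when $e^-(q)\ne c$, using very negative $t$. The functions $s^\pm$ are locally constant. They agree on $S^1\setminus(\xi_1\cup\xi_2)$, because near such a point the whole lines $\{p\}\times\RR$ miss $\Pi$.

The domain of $s^+$ is the image of $\DD$ with the hull of $\xi_2$ and the points of $\xi_1$ removed. So $s^+$ has the same value on the two arcs of $S^1\setminus(\xi_1\cup\xi_2)$ adjacent to a tip of $\xi_1$. The same holds for $s^-$ at a tip of $\xi_2$. It follows that $s^+$ is constant. We call its value the \emph{preferred side} of $\Pi$.

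The preferred sides of any two planes $\Pi,\Pi'$ meet: both contain $(p,t)$ if $e^+(p)\ne c(\Pi),c(\Pi')$ and $t$ is large. Orient each edge of the dual tree toward its preferred side. Then each vertex has at most one outgoing edge. A vertex with none is unique, so $G$ fixes it. If there is no such vertex, the stabilizer of each edge fixes the next edge. Then all the points $c(\Pi)$ coincide, so $G$ preserves a crown and $G\cong\ZZ^2$.
\end{proof}

\subsection{Compressions}
The rest of the section follows the scheme of Scott's compact core theorem \cite{Scott2}; compare \cite{FM} for orbifolds. We give the argument because we do not yet know that $G$ is virtually torsion-free.

Let $N\subset O$ be a compact 3-suborbifold, possibly disconnected. Compressing disks may contain one cone point. If $\partial N$ has a compressing disk inside $N$, cut $N$ along it. If it has one outside, add a neighborhood of it to $N$. Each move lowers the maximal number of disjoint non-parallel essential curves on $\partial N$. When no move is left, all components of $\partial N$, and hence of $N$, are $\pi_1$-injective. Finally, add the discal suborbifolds bounded by spherical components of $\partial N$. We call the result a \emph{compression} of $N$.

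\begin{lem}\label{Lem:pieces}
Each component $N_0$ of a compression is irreducible and atoroidal, and its interior has a complete hyperbolic structure.
\end{lem}
\begin{proof}
This is clear if $N_0$ is discal or is $T^2\times I$, so assume otherwise. The components of $\partial N_0$ have infinite groups which inject in $G$. None of them lies in a discal suborbifold, so $N_0$ is irreducible. In particular $\pi_1N_0\not\cong\ZZ^2$. Passing to a cover of $O$, assume that $G=\pi_1N_0$. An incompressible torus that is not boundary parallel would split $G$ nontrivially, so $N_0$ is atoroidal by Lemma~\ref{Lem:tori}. The group $G$ contains a closed surface group of positive genus or acts cocompactly on $\RR^3$. So it is not elementary, and (G) applies.
\end{proof}

\begin{lem}\label{Lem:fp}
If $G$ is finitely generated, then it is finitely presented.
\end{lem}
\begin{proof}
We first note that the group of any compact connected 3-suborbifold $N\subset O$ has a representation in $\PSL$ sending each meridian of order $k$ to a rotation through $2\pi/k$. This holds for the components of a compression by Lemma~\ref{Lem:pieces}, and we undo the moves one at a time. To undo an addition, restrict the representation. To undo a cut, form an amalgam or HNN extension over the trivial group or the group of a meridian. This is possible because all rotations through $\pm2\pi/k$ are conjugate.

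Write $G=F/R$ with $F$ free of finite rank. By Hilbert's basis theorem there is a finite set $R_0\subset R$ such that every homomorphism $F\to\PSL$ killing $R_0$ kills $R$. Let $w\in F$ represent a nontrivial torsion element of $G$. For large $N$, the map $F\to G$ has a lift $F\to\pi_1N$ that kills $R_0$ and sends $w$ to a conjugate of a nontrivial power of a meridian. So some representation of $G$ in $\PSL$ does not kill $w$.

In each irreducible component of $\operatorname{Hom}(G,\PSL)$, choose a representation outside the countably many proper subvarieties of the form $\{\rho:\rho(g)=1\}$. The product of these finitely many representations has torsion-free kernel. By Selberg's lemma, $G$ has a torsion-free subgroup of finite index. This is a finitely generated 3-manifold group, so it is finitely presented \cite{Scott1}.
\end{proof}

\begin{thm}\label{Thm:kleinian}
Every finitely generated subgroup $G$ of $\Aut(\sC)$ is Kleinian.
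\end{thm}
\begin{proof}
By Lemma~\ref{Lem:fp}, there is a compact connected $N\subset O$ for which $\pi_1N\to G$ has a section. By Dunwoody's accessibility theorem \cite{Dun}, $G$ acts cocompactly and without inversions on a tree, with finite edge groups $G_e$ and with vertex groups $G_v$ that are finite or one-ended. A one-ended group does not split over a finite group. So at every stage of a compression of $N$, a conjugate of each one-ended $G_v$ lifts to the group of some component. At the end, $G_v$ preserves a simply connected component $Y_v$ of the preimage of the compression in $M$. For finite $G_v$, let $Y_v$ be a fixed point. We make these choices equivariantly.

For each edge $e=vw$, choose equivariantly a PL path from $Y_v$ to $Y_w$ fixed pointwise by $G_e$. This is possible: if $G_e\ne1$, its fixed set is a line, which meets $Y_v$ and $Y_w$ by Lemma~\ref{Lem:pieces}. The $Y_v$ and the paths form an abstract simply connected tree of spaces $Y$ with an equivariant map to $M$. Let $N'$ be a regular neighborhood of its image in $O$. Lifting the map from $Y$ to the universal cover of $N'$ gives a section of $\pi_1N'\to G$. Thus $G$ embeds in $\pi_1N'$.

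The orbifold $N'$ is obtained from discal orbifolds and components of the compression, which we call pieces, by attaching 1-handles with singular or nonsingular cores. Suppose that some piece $N_0\ne T^2\times I$ has no boundary components other than tori. Then $\pi_1N_0$ fixes only one vertex of the tree dual to $\partial N_0$. So $G=\pi_1N_0$ by Lemma~\ref{Lem:tori}, and we are done.

Otherwise, reattach the feet of the nonsingular handles, each to the same piece as before, so that they avoid all boundary tori except one end of each $T^2\times I$. This does not change the group. Singular handles are never attached to tori. By the usual innermost disk argument, spherical and incompressible toric suborbifolds reduce to ones in the pieces, so the new orbifold is irreducible and atoroidal. If it is hyperbolic, we are done. In the other cases of (G), its group either equals the group of a piece, or splits nontrivially over a finite group and is therefore virtually cyclic. Then $G$ lies in a Kleinian group or is elementary.
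\end{proof}

\part{A Veering Pair with Non-Kleinian Automorphism Group}\label{Part:negative}

We construct the example as the circle at infinity of a bifoliated plane. The plane is assembled from blocks, one for each $n$ in \eqref{Eq:book}. An infinite chain of identical blocks would contain an infinite product strip. We obstruct such strips by inserting singular points, and each insertion raises the genus of all later pages by one. The insertions can be as rare as we like.

\section{From Tight Surfaces to Veering Pairs}\label{Sec:tight}

\subsection{Tight Surfaces}
A \emph{bifoliated surface} is an oriented surface with transverse \emph{horizontal} and \emph{vertical} foliations. We allow a closed discrete set of $k$-prong singular points, $k\ge3$, in the interior. The boundary is a locally finite union of compact horizontal and vertical \emph{sides}. They meet at \emph{convex} corners, which have one quadrant, and at \emph{reflex} corners, which have three. Leaves are always leaves of the interior. Isomorphisms preserve the orientation and each foliation. A \emph{rectangle} is an open subset of the interior isomorphic to $(0,1)^2$.

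Suppose that a disk is bounded by leaf arcs, has $n_j$ quadrants at its $j$-th vertex, and contains singular points with $k_s$ prongs. The Euler--Poincar\'e formula gives
\begin{equation}\label{Eq:index}
\sum_j(2-n_j)=4+2\sum_s(k_s-2).
\end{equation}
In a simply connected bifoliated surface this has the following standard consequences. Leaves are trees, properly embedded in the interior. A horizontal and a vertical leaf meet at most once. A simple loop made of four leaf arcs bounds a rectangle. An immersed rectangle is embedded, and two rectangles meet in a rectangle or not at all. A leaf that meets a rectangle cuts it into two rectangles.

\begin{defn}
A bifoliated surface is \emph{tight} if it is simply connected, no leaf contains two singular points, and every rectangle is relatively compact. A \emph{polygon} is a tight surface, not necessarily compact, with nonempty boundary and only convex corners.
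\end{defn}

We write $D_k$ for the polygon with $2k$ sides formed by $2k$ squares around a $k$-prong.

The circle in the next proposition is the usual circle at infinity of a bifoliated plane \cite{Fenley,Bonatti}. We check the axioms of a veering pair directly.

\begin{prop}\label{Prop:plane}
The automorphism group of a tight surface $X$ without boundary embeds in $\Aut(\sV)$ for a veering pair $\sV$ without crowns.
\end{prop}
\begin{proof}
The ends of the leaves of both foliations form a circularly ordered set. Fix an end, represented by a ray $r(t)$, $t\ge0$, without singular points. Say that $r$ is vertical. Let $h_t$ be the horizontal leaf through $r(t)$, where we use only those $t$ for which it is nonsingular.

A vertical leaf $l$ not containing $r$ meets $h_t$ only for bounded $t$. Indeed, if it met $h_{t_j}$ with $t_j\to\infty$, then arcs of $r$, $h_{t_1}$, $l$ and $h_{t_j}$ would bound increasing rectangles whose union is not relatively compact. Covering a compact set by finitely many product boxes, we deduce that $h_t$ leaves every compact set. So the half-plane beyond $h_t$ eventually misses any given leaf not containing $r$. Thus the intervals of ends cut off by the $h_t$ shrink to the end of $r$.

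It follows that the circular order is dense. It is also separable, since the $h_t$ can be taken from a fixed countable family of leaves. Its completion is therefore a circle. The automorphism group acts on this circle faithfully, because a point is determined by its two leaves and a leaf by its ends.

A \emph{line} is a nonsingular leaf or the union of two adjacent prongs of a singular leaf. Let $\sL_1$ and $\sL_2$ be the sets of endpoint pairs of vertical and of horizontal lines. If lines $l_n$ converge to a line $l$ on compact sets, then they eventually cross each $h_t$ associated with an end of $l$. So their endpoints converge to those of $l$. Conversely, suppose that the endpoints of vertical lines $l_n$ converge to two distinct points. Each of the two complementary intervals contains both ends of some vertical line. For large $n$, $l_n$ separates these two lines, so it meets a fixed compact arc. Hence a subsequence converges to a line. Thus $\sL_1$ is closed, and likewise $\sL_2$.

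A line is a limit of other lines from each side on which it has no further prong. So the gaps are exactly the ideal polygons spanned by the singular leaves. Distinct leaves have distinct ends, and the vertical and horizontal prongs at a singular point alternate. Hence $\{\sL_1,\sL_2\}$ is a veering pair.
\end{proof}

\subsection{Removing the Boundary}
Let a countable group act on a tight surface with nonempty boundary. We call the action \emph{regular} if it is free and properly discontinuous on a closed invariant neighborhood of the boundary, and only countably many leaves have nontrivial stabilizer. We remove the boundary by branching. Branched covers of bifoliated planes are also used in \cite{MT}.

\begin{prop}\label{Prop:closing}
If each of the groups $G_1,G_2,\dots$ has a regular action on a tight surface, then their free product $G$ embeds in $\Aut(\sV)$ for a veering pair $\sV$ without crowns.
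\end{prop}
\begin{proof}
Let $G_i$ act on $X_i$. Choose short arcs $\alpha_i$ inside a horizontal side and $\beta_i$ inside a vertical side, so that all their translates are disjoint. Glue a horizontal side of a hexagon $D_3$ to $\alpha_i$, and the opposite side, which is vertical, to $\beta_{i+1}$. Arrange that the prongs ending on these sides continue into nonsingular leaves with trivial stabilizer. Extending over the Bass--Serre tree of $G$ gives a simply connected bifoliated surface $X$. The gluing arcs crossed by a given leaf or rectangle are all horizontal or all vertical. So a leaf or rectangle lies in one copy of some $X_i$ together with finitely many adjacent hexagons. Hence $X$ is tight and the action of $G$ is regular.

Choose a closed invariant collar $C$ of $\partial X$ on which $G$ acts freely and properly discontinuously. Working in $C/G$, choose a countable invariant set $\Omega$ in the interior of $C$ that accumulates exactly on $\partial X$, and does so within every quadrant at every boundary point. Perturb its orbits one at a time, by amounts tending to zero, avoiding countably many leaves each time. We can thus ensure that no leaf contains two points that are singular or belong to $\Omega$.

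Give each point of $\Omega$ cone order two, and let $\widehat X$ be the universal orbifold cover of the interior of $X$. It is a bifoliated plane with 4-prongs over $\Omega$, and no leaf contains two singular points. A rectangle in $\widehat X$ projects homeomorphically to a rectangle $R\subset X$ that misses $\Omega$. The closure of $R$ is compact. It misses $\partial X$, since otherwise $R$ would contain a small quadrant at a boundary point. Cover it by finitely many compact product boxes in the interior of $X$ that meet $\Omega$ only at corners. Each box has connected intersection with $R$, so the original rectangle lies in finitely many lifted boxes. Thus $\widehat X$ is tight.

The set $X\setminus C$ is simply connected, invariant and disjoint from $\Omega$. So the action of $G$ lifts to a faithful action on $\widehat X$ preserving one lift of this set. Now apply Proposition~\ref{Prop:plane}.
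\end{proof}

\section{Bindings and Blocks}\label{Sec:blocks}

Fix an odd prime $q$ until the end of Section~\ref{Sec:chain}.

\subsection{Bindings}
Let $Z$ be a tight surface with boundary. Form $Z^c$ by gluing a square along each side of $Z$, and inserting one more square at each corner between the two neighboring ones. Convex corners of $Z$ become regular points, reflex corners become 3-prongs, and all corners of $Z^c$ are convex. Along each side of $Z^c$ runs a \emph{band} of three squares. A leaf that leaves $Z$ crosses a band and ends.

Every rectangle in $Z^c$ is relatively compact. Indeed, it meets at most two horizontal and two vertical bands, and what remains after removing them is empty or a rectangle in $Z$. In particular, if $Z$ is a polygon then so is $Z^c$.

\begin{defn}
A \emph{binding of size $k$} is a polygon $W$ with an automorphism $\delta$ such that:
\begin{itemize}
\item $\partial W$ consists of $2q$ lines, permuted by $\delta$ in two cycles of length $q$;
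\item $\gamma=\delta^q$ shifts each of these lines by $2k$ sides;
\item $\langle\delta\rangle$ acts properly discontinuously on a closed invariant neighborhood of $\partial W$;
\item all leaves are relatively compact, except the two through one singular point.
\end{itemize}
\end{defn}

\begin{lem}\label{Lem:binding}
There is a binding of size $4$.
\end{lem}
\begin{proof}
Take copies $H_j$, $j\in\ZZ_q$, of the Euclidean half-plane $\{y\ge0\}$. Glue the negative $x$-axis of $H_j$ isometrically to the positive $x$-axis of $H_{j+1}$. This gives a plane with one $q$-prong. Let $\delta_0$ send $(x,y)\in H_j$ to $(x/2,2y)\in H_{j+1}$. Let $Z$ be the union of the $\langle\delta_0\rangle$-translates of
\[
[0,1]^2\cup\bigl([-3,0]\times[0,3]\bigr)\subset H_0 .
\]
It is bounded by one staircase in each quadrant, which $\delta_0^q$ shifts by two sides. A rectangle in $Z$ lies in two adjacent quadrants and satisfies $|xy|\le9$, so it is bounded.

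The coordinates of the reflex corners are powers of $2$ in the right quadrants, and $\pm3$ times powers of $2$ in the left quadrants. So no two reflex corners lie on one leaf of the plane, and none lies on an axis. Hence $W=Z^c$ is a polygon. Since $q$ is odd, $\delta=\delta_0^4$ makes it a binding of size $4$.
\end{proof}

\subsection{Blocks}
Let $F$ and $F'$ be copies of the fundamental group of the surface of genus $k-1$ with one boundary component. Identify the boundary classes with $\gamma=\delta^q$, and put
\[
A=F*_{\langle\gamma\rangle}\langle\delta\rangle*_{\langle\gamma\rangle}F' .
\]

\begin{defn}
A \emph{block} is a tight surface $X$ with an action of $A$ and two closed $\delta$-invariant polygons $U^\pm\subset X$ such that:
\begin{enumerate}
\item[(B1)] $U^+$ contains every vertical leaf that meets it. It meets $\partial X$ exactly in its horizontal sides, and it contains no corner of $X$. The same holds for $U^-$ with horizontal and vertical exchanged.
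\item[(B2)] $aU^+\cap U^+=aU^-\cap U^-=\emptyset$ for all $a\in A\setminus\langle\delta\rangle$.
\item[(B3)] $A$ acts freely and properly discontinuously on a closed invariant neighborhood $C$ of $\partial X$. The translates of $U^+$ and $U^-$ meet $C$ in a locally finite family of pairwise disjoint sets.
\item[(B4)] All but countably many leaves are relatively compact.
\end{enumerate}
\end{defn}

\begin{prop}\label{Prop:block}
For every binding $W$ of size $k\ge3$, there is a block in which $U^+$ and $U^-$ are both $\delta$-equivariantly isomorphic to $W$.
\end{prop}
\begin{proof}
\emph{Step 1: a tiled plane.} Take four copies $T_{\epsilon,\epsilon'}$ of $D_k^c$, where $\epsilon,\epsilon'\in\{\pm\}$, and orient them by the sign $\epsilon\epsilon'$. Glue each horizontal side of $T_{\epsilon,+}$ to the same side of $T_{\epsilon,-}$, and each vertical side of $T_{+,\epsilon'}$ to the same side of $T_{-,\epsilon'}$. To specify the gluing maps, give each side length one, with its three squares occupying equal thirds, and put
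\[
h(s)=\max\{s/3,\ 3s-2\},\qquad s\in[0,1].
\]
A traveler who leaves through a side at position $s$ enters the next copy at position $h(s)$. On horizontal sides, positions are measured from the traveler's right if $\epsilon=+$ and from the left if $\epsilon=-$. On vertical sides we use $\epsilon'$ in the same way. The rule does not depend on the direction of travel, since $h(1-h(s))=1-s$. (The resulting pattern of spiraling leaves is modeled on the transverse torus in \cite{BL}.)

We obtain a closed oriented surface of Euler characteristic $2k-4k+4$, hence of genus $k-1$. Remove the interior of $D_k\subset T_{+,+}$ to obtain a surface $S$. For one line in each $\delta$-orbit of components of $\partial W$, identify its quotient by $\gamma$ with $\partial S$, matching sides and orientations. Form the corresponding tree of copies of $W$ and of the universal cover of $S$, over the Bass--Serre tree of $A$. This is a bifoliated plane $Y$ with an action of $A$. It is tiled by copies of $W^c$ and $D_k^c$, four at each corner. We call the copy of $W$ or $D_k$ in a tile its \emph{core}. The sides of the tiles join up into leaves, which we call \emph{walls}.

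Follow a vertical leaf that is not a wall. It stays in tiles with the same $\epsilon$. Running along a band does not change its position, and crossing a wall applies $h$. If it leaves a core, it reaches the next wall at a position in $[1/3,2/3]$. It then enters the next tile at a position in $[1/9,2/9]$, and from then on it stays in the bands along one vertical wall. Since $h(s)<s$ on $(0,1)$, every vertical ray that crosses infinitely many walls ends up following a wall in this way, unless it lies in one.

The tiles on the two sides of a vertical wall have opposite $\epsilon$. So the wall has a \emph{forward} direction in which it attracts nearby leaves from both sides, by a factor $1/3$ at each crossing. The same statements hold for horizontal leaves. In particular, a leaf meets at most one core, and no leaf contains two singular points.

\emph{Step 2: caps.} Let $l$ be a vertical wall, and let $N_l$ be the set of points of the adjacent bands within distance $1/4$ of $l$. Number the edges of $l$ by $m\in\ZZ$ in the forward direction. Along the $m$-th edge, let $x$ be $3^m$ times the signed distance from $l$. Let $y$ be constant on horizontal arcs and decrease from $3^{-m}$ to $3^{-m-1}$, affinely in the parameter of the tile with $\epsilon=+$. These coordinates identify $N_l$, with its foliations, with the part $y>0$ of
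\[
K=\bigcup_{m\in\ZZ}\,[-3^m/4,\ 3^m/4]\times[-3^{-m},\ 3^{-m}] .
\]
Attach the \emph{cap} $K\cap\{y\le0\}$ to $Y$, giving its points the neighborhoods that they have in $K$. Do this for all vertical walls, and symmetrically for all horizontal walls. Call the result $X$.

Small neighborhoods of a point on the line $y=0$ miss any given compact subset of $Y$ and any given $N_{l'}$ with $l'\ne l$. So $X$ is Hausdorff, and it is a simply connected bifoliated surface. The coordinates are canonical up to powers of $(x,y)\mapsto(3x,y/3)$, so $A$ acts on $X$. By Step 1, the only leaves that are not relatively compact are the extended walls, the lines bounding the caps, and two leaves in each copy of $W$. This gives (B4).

\emph{Step 3: tightness.} Let $R$ be a rectangle. At most two of the lines bounding caps meet $R$. The part of $R$ in a cap is bounded, since $|xy|\le1/4$ on $K$. So suppose that $R\subset Y$. The walls cut $R$ into rectangles lying in tiles, and we are done if there are finitely many. Suppose then, by symmetry, that $R$ meets infinitely many horizontal walls. It contains no whole tile, so it meets at most one vertical wall. After cutting, we may assume that it meets none.

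Move along $R$ in a vertical direction in which infinitely many walls are crossed. A given vertical line of $R$ eventually follows a wall $l$ forward. From then on, $R$ enters and leaves each tile through the two sides adjacent to $l$. It leaves at positions at most $2/3$, since the leaves in the far band come from a third side. After one more crossing, this end of $R$ lies in a subset $\{|x|\le3^m/4,\ 0<y\le3^{-m}\}$ of $N_l$, which is relatively compact in $X$. Thus $X$ is tight.

\emph{Step 4: the polygons.} Let $U^+$ be the union of the vertical leaves that meet $W$, together with their endpoints. The leaves through a horizontal side of $W$ cross one square and then enter some $N_l$. With a suitable numbering of edges, they fill the strip $\pm[1/9,2/9]\times[-1,1]\subset K$. This strip ends in the interior of the side $\pm[1/12,1/4]\times\{-1\}$.

Every tile contains a singular point. So by \eqref{Eq:index}, distinct sides of $W^c$ lie on distinct walls, and no wall crosses more than two of these walls. Hence the strips of $U^+$ form a locally finite family in $X$. Thus $U^+$ is closed, and it is $W$ with a compact product strip attached along each horizontal side. Absorbing the strips into thin collars of these sides gives an equivariant isomorphism $U^+\cong W$. Define $U^-$ symmetrically.

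We have shown (B1). Property (B2) holds because a leaf meets at most one core. For (B3), let $C$ be the union of the parts $|xy|\ge1/24$ of the caps. Translates of $U^+$ enter only the caps of vertical walls, along the strips $|x|\in3^m[1/9,2/9]$. Translates of $U^-$ enter only the caps of horizontal walls, in the same way.
\end{proof}

\begin{lem}\label{Lem:growth}
Let $X$ be a block from Proposition~\ref{Prop:block}, and let $z$ be an endpoint of a nonsingular vertical leaf in the interior of $U^+$. Then $X$ can be enlarged to a block with the same $A$ and $U^-$, in which $U^+$ is a binding of size $k+1$ and the leaf continues beyond $z$ to a singular point of $U^+$.
\end{lem}
\begin{proof}
Let $s$ be the side of $U^+$ containing $z$. Glue a horizontal side of $D_3^c$ to a slightly larger arc of $\partial X$, so that its middle third is glued to $s$ and its vertical prong arrives at $z$. Do the same at all $A$-translates. A rectangle crosses at most two gluing arcs, so it is still relatively compact. The other endpoint of the leaf through $z$ is not a translate $az$: otherwise $a$ would preserve the leaf and $a^2$ would fix $z$, whereas $A$ is torsion-free and acts freely on $\partial X$. So the new surface is tight.

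Extend $U^+$ along vertical leaves, and add the new hexagons to $C$. Properties (B1)--(B4) persist. On one $\delta$-orbit of boundary lines of $U^+$, the number of sides modulo $\gamma$ has grown by two. Now repeat the operation on the other orbit, at an endpoint of any nonsingular vertical leaf in the interior of $U^+$.
\end{proof}

\section{Chains of Blocks}\label{Sec:chain}

We glue blocks in the way that a wide rectangle crosses a tall one.

\begin{lem}\label{Lem:cross}
Let $X'$ and $X''$ be simply connected bifoliated surfaces, and let $U$ be a polygon embedded in both as a closed subset containing none of their corners. Suppose that $U\cap\partial X'$ is the union of the horizontal sides of $U$, and that $U\cap\partial X''$ is the union of its vertical sides. Then $X'\cup_UX''$ is a simply connected bifoliated surface, with a reflex corner at each corner of $U$. Each of its rectangles and leaves lies in the interior of $X'$ or of $X''$.
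\end{lem}
\begin{proof}
Near an interior point of a horizontal side of $U$, the union coincides with $X''$. Near an interior point of a vertical side, it coincides with $X'$. Near a corner of $U$, it consists of two half-disks sharing a quadrant. It is simply connected by van Kampen's theorem.

The open sides of $U$ are pairwise disjoint leaves of the union, and the last assertion holds for them. Any other leaf, and any rectangle, misses all vertical sides or all horizontal sides. The vertical sides form the frontier of $X'\setminus U$. So in the first case the leaf or rectangle lies in $X'\setminus U$ or in the interior of $X''$. The second case is symmetric.
\end{proof}

\begin{prop}\label{Prop:chain}
Some group containing $B_q$ has a regular action on a tight surface.
\end{prop}
\begin{proof}
\emph{Step 1: the chain.} We define bindings $W_n$ of size $g_n+1$ and blocks $(X_n,A_n,U_n^\pm)$ for $n\ge0$. Take $W_0$ from Lemma~\ref{Lem:binding}. Given $W_n$, apply Proposition~\ref{Prop:block}. If $g_{n+1}=g_n+1$, we call $n$ a \emph{growth level} and also apply Lemma~\ref{Lem:growth}, at a point $z_n$ specified in Step 2. Put $W_{n+1}=U_n^+$. We then have equivariant isomorphisms $U_n^+\cong U_{n+1}^-$. The group
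\[
\Gamma=A_0*_{\langle\delta\rangle}A_1*_{\langle\delta\rangle}A_2*_{\langle\delta\rangle}\cdots
\]
contains $B_q$. A vertex $v=gA_n$ of its Bass--Serre tree has \emph{level} $n$ and carries a copy $X_v$ of $X_n$. Direct the edges toward higher levels. Along an edge $e\colon v\to w$, identify the corresponding translate of $U_n^+$ in $X_v$ with the corresponding translate of $U_{n+1}^-$ in $X_w$, and call this polygon $U_e$. Let $X$ be the resulting space.

By (B1)--(B3), Lemma~\ref{Lem:cross} applies each time we add a vertex to a finite subtree. By (B3), every point has a neighborhood, contained in one or two blocks, that is unchanged by further additions. So $X$ is a simply connected bifoliated surface with an action of $\Gamma$. Every compact leaf arc and every relatively compact rectangle lies in the interior of a single block. In particular, no leaf contains two singular points. By (B2), the vertices whose blocks contain a given point form a directed path.

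\emph{Step 2: the points $z_n$.} Once $X_m$ is constructed, list co-oriented open horizontal arcs $I_{m,1},I_{m,2},\dots$ in its interior, so that every such arc contains one on the list with the same co-orientation. There are infinitely many growth levels. So we can assign in advance to each pair $(m,j)$ its own growth level $n>m$.

At that level, before applying Lemma~\ref{Lem:growth}, consider $I=I_{m,j}$. Suppose that $I$ lies in every block along a directed path from the vertex $A_m$ to level $n$, and in a translate of $U^+$ in the last block. This condition depends only on the choices already made. Translate $I$ into $U^+$, and follow a nonsingular vertical leaf from $I$, in the direction of the co-orientation, to its endpoint $z_n$. In all other cases choose $z_n$ arbitrarily.

\emph{Step 3: tightness.} Let $R$ be a rectangle, and exhaust it by relatively compact rectangles $R_1\subset R_2\subset\cdots$. It suffices to show that $R$ lies in one block. The vertices whose blocks contain $R_i$ form a nonempty directed path, and these paths decrease with $i$. If they have a common vertex, we are done. Otherwise, since levels are bounded below, they are all subrays of one directed ray $(v_n)_{n\ge m}$ whose blocks contain $R_1$. Write $U_n$ for the polygon of the edge $v_n\to v_{n+1}$. After a translation, $X_{v_m}=X_m$.

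Choose two listed arcs on one horizontal line of $R_1$, with opposite co-orientations. By Step 2, there are vertical segments $J^+$ and $J^-$ that leave this line in opposite directions and end at singular points. By (B1), both lie in the interior of $X_{v_n}$ for all large $n$. Fix such an $n$. Since $R$ contains no singular point, every horizontal line of $R$ meets $J^+\cup J^-$. The horizontal sides of $U_n$ lie in $\partial X_{v_n}$ and their interiors are leaves of $X$, so $R$ misses them.

Consider the union of the blocks on the $v_{n+1}$ side of the edge, with $U_n$ removed. Its frontier consists of the horizontal sides of $U_n$. Since $R$ is connected and meets $U_n$, it misses this set. But each $R_i$ lies in some $X_{v_j}$ with $j>n$. Hence $R\subset U_n\subset X_{v_n}$.

\emph{Step 4: regularity.} Let $C_v\subset X_v$ be the neighborhood from (B3). Let $V$ be the set of points that lie in $C_v$ for every block $X_v$ containing them. By (B3), a point of $V$ lies in one block or in two adjacent ones, and it has a neighborhood meeting no other block. For an edge $e$ joining $v$ and $w$, the frontier of $U_e$ in $X_v$ lies in $\partial X_w\subset C_w$. It follows that $V$ is a closed neighborhood of $\partial X$. The group $\Gamma$ preserves levels, so (B3) shows that it acts freely and properly discontinuously on $V$.

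Finally, suppose that $g\ne1$ preserves the leaf through a point $p$. The leaf arc from $p$ to $gp$ lies in some $X_w$. Both $X_w$ and $X_{gw}$ contain $gp$, and they have the same level, so $gw=w$. Thus $g$ preserves the leaf of $X_w$ through $p$. This leaf is not relatively compact, since otherwise a power of $g$ would fix an endpoint. By (B4), there are only countably many such leaves.
\end{proof}

\section{The Obstruction to Hyperbolization}\label{Sec:obstruction}

Let $F_n\le B_q$ be the free group generated by the $a_{n,j}$ and $b_{n,j}$, and let $\gamma=\delta^q$. The group $B_q$ is the amalgam of $\langle\delta\rangle$ and all the $F_n$ along $\langle\gamma\rangle$. So it is torsion-free, and $F_m\cap F_n=\langle\gamma\rangle$ for $m\ne n$. The first half of the next proof is an elementary variant of the cyclic order arguments of Kapovich and Kleiner \cite{KK}.

\begin{prop}\label{Prop:obstruction}
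Let $q$ be an odd prime. A normal subgroup $H$ of $B_q$ of index $d<q$ is not Kleinian.
\end{prop}
\begin{proof}
Suppose that $H$ is a discrete subgroup of $\PSL$. Let $\eta=\delta^m$ generate $H\cap\langle\delta\rangle$, where $1\le m\le d$. Since $q$ is prime and $m<q$, we have $\eta\notin\langle\gamma\rangle$ and $H\cap\langle\gamma\rangle=\langle\eta^q\rangle$.

We first show that $\eta$ is not parabolic. Otherwise, we may assume that $\eta(x,y,t)=(x+1,y,t)$ in the upper half-space. The group $L=H\cap\langle F_0,F_1\rangle$ is the fundamental group of a closed surface $\Sigma$. By the normal form for amalgams, $L\cap\eta L\eta^{-1}=\langle\eta^q\rangle$. Let $\Phi$ be the image of a smooth $L$-equivariant map $\widetilde\Sigma\to\HH^3$. The groups $L$ and $\eta L\eta^{-1}$ act cocompactly on $\Phi$ and $\eta\Phi$. Since $H$ is discrete, $\Phi\cap\eta\Phi$ is compact modulo $\langle\eta^q\rangle$. Moreover, the height $t$ is bounded on $\Phi$, because the displacement of nontrivial elements of $H$ is bounded below there.

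Write $\HH^3/\langle\eta^q\rangle=(\RR/q\ZZ)\times\HH^2$, where $\HH^2$ is the $(y,t)$ half-plane. Use polar coordinates $(r,\theta)$ on $\HH^2$, with the ray $\theta=0$ pointing upward. The induced map from the annulus $\widetilde\Sigma/\langle\eta^q\rangle$ is proper. So for every large regular value of $r$, the level set in the annulus contains an essential circle. Its image $c$ avoids $\theta=0$, and is an essential loop in the annulus $(\RR/q\ZZ)\times\{r\}\times(0,2\pi)$. Hence $c$ separates the two ends of this annulus. The rotated loop $\eta c$ attains the same maximum and minimum of $\theta$ as $c$, so it meets $c$. As $r$ can be arbitrarily large, this contradicts the compactness above.

Thus $\eta$ is loxodromic. Conjugation by an element of $B_q$ is an automorphism of $H$, so all $B_q$-conjugates of $\eta^q$ are loxodromic too. They form finitely many conjugacy classes in $H$. Let $\ell$ be the translation length of $\eta^q$, and let $\ell'$ be the largest translation length of these conjugates. Fix a point $o$ on the axis of $\eta$.

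The group $H\cap F_n$ is the fundamental group of a compact surface $S_n$ with $|\chi(S_n)|\le2dg_n$, whose boundary classes are such conjugates. Spinning an ideal triangulation around the boundary gives a pleated surface \cite[Chapter 8]{Thurston}. That is, we obtain a hyperbolic metric on $S_n$ with geodesic boundary, and an equivariant 1-Lipschitz map $\widetilde S_n\to\HH^3$ sending the boundary lines isometrically to the corresponding axes. Let $w$ be the largest width of an embedded open collar of the boundary component corresponding to $\eta^q$. Comparing areas gives
\[
\ell\sinh w\le4\pi d\,g_n .
\]
Some other boundary line of $\widetilde S_n$ lies within distance $2w$ of the line stabilized by $\eta^q$. Let $u_n$ generate its stabilizer. After conjugating by a power of $\eta^q$, we have
\[
u_n\in(H\cap F_n)\setminus\langle\gamma\rangle,\qquad \operatorname{dist}(o,u_no)\le4w+3\ell'\le4\log g_n+C,
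\]
where $C$ does not depend on $n$. The elements $u_n$ are distinct. By volume comparison, a discrete group has $O(e^{2R})$ elements moving $o$ by at most $R$. Hence
\[
\#\{n:g_n\le g\}=O(g^8).
\]
But for $g_n=3+\lfloor\log(n+1)\rfloor$, the left side grows exponentially in $g$.
\end{proof}

\begin{thm}\label{Thm:example}
Let $B$ be the free product of the groups $B_q$ over all odd primes $q$. Then $B$ is torsion-free and embeds in $\Aut(\sV)$ for a veering pair $\sV$ without crowns. No finite index subgroup of $B$, or of $\Aut(\sV)$, is isomorphic to a discrete subgroup of $\Isom(\HH^3)$.
\end{thm}
\begin{proof}
The embedding is given by Propositions~\ref{Prop:chain} and \ref{Prop:closing}. If the last assertion failed, then $B$ would have a Kleinian normal subgroup $H$ of some finite index $d$. For an odd prime $q>d$, the group $H\cap B_q$ would contradict Proposition~\ref{Prop:obstruction}.
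\end{proof}

\section{Next step}

Theorem~\ref{Thm:kleinian} gives an isomorphism of abstract groups. It does not identify the orbifold $M/G$, and it does not compare the action on $S^2_\sC$ with a M\"obius action.

\begin{ques}
If $G\le\Aut(\sC)$ is finitely generated, does $M/G$ itself have a complete hyperbolic structure?
\end{ques}

The pair in Theorem~\ref{Thm:example} has only polygonal gaps, and the construction depends on singular points lying inside the pages. It does not apply to pairs with only crowns, which come from possibly infinite veering triangulations.

\begin{ques}
Is $\Aut(\sV)$ Kleinian when every gap of the veering pair $\sV$ is a crown?
\end{ques}

\end{document}
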